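\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames,svgnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor={blue!60!black},citecolor=black]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\fol}{folio}
\DeclareMathOperator{\att}{att}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\emptyset}{\varnothing}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
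\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}
\crefname{claim}{Claim}{Claims}

\begin{document}
\title{\bf Countable Graphs with Finite Excluded Minors: Minor-Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider universality for countable graphs under the minor relation. Our main result says that for every set $\FF$ of finite connected graphs, some countable $\FF$-minor-free graph has every countable $\FF$-minor-free graph as a minor. This solves a problem of Georgakopoulos, which goes back to a 1999 question of Diestel and K\"uhn. For $K_t$-minor-free graphs the result was known for $t\leq 5$. It also gives a minor-universal graph of line-width $k$ for the graphs of line-width at most $k$, although for $k\geq2$ no such graph exists under the subgraph relation. When the excluded minors are allowed to be disconnected, we show that countably many members of the class together contain all the others as minors.
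\end{abstract}

\section{Introduction}

Minor-closed classes are central to structural graph theory; see \cite[Chapter~12]{Diestel} for an introduction. This paper asks when a minor-closed class of infinite graphs\footnote{Graphs are simple, with finitely or countably many vertices. A drawing of an infinite graph is only used through the drawings of its finite subgraphs, which we take to be piecewise linear.} has one member from which all the others can be obtained. We show that the answer is `always', provided that the excluded minors are finite and connected, and that edges may be contracted as well as deleted.

A \defn{model} of a graph $H$ in a graph $G$ consists of pairwise disjoint, possibly infinite, connected subgraphs of $G$ (called \defn{branch sets}), one for each vertex of $H$, such that adjacent vertices have adjacent branch sets. If there is such a model, then $H$ is a \defn{minor} of $G$. For a set $\FF$ of graphs, \defn{$\Forb(\FF)$} is the class of graphs with no minor in $\FF$.

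\subsection{Subgraph-Universality}

A graph is \defn{subgraph-universal} for a class if it has a subgraph isomorphic to each member of the class. Many natural minor-closed classes contain no such graph. Pach~\cite{Pach} proved this for planar graphs, answering a question of Ulam. Diestel, Halin and Vogler~\cite{DHV} proved it for $\Forb(K_t)$ with $t\geq5$. Huynh, Mohar, \v{S}\'amal, Thomassen and Wood~\cite{HMSTW} showed that a graph containing all planar graphs as subgraphs has a $K_{\aleph_0}$-minor, and Lehner~\cite{Lehner} showed that containing them all as subdivisions already forces such a minor.

The phenomenon persists in very thin classes. A \defn{line-decomposition} of $G$ is a family of subsets of $V(G)$ (called \defn{bags}), indexed by a totally ordered set, such that each edge lies in a bag and each vertex lies in a non-empty interval of bags. Its \defn{width} is the supremum of the bag sizes minus $1$, and the \defn{line-width} of $G$ is the least such width. Let $\mathcal{L}_k$ be the class of graphs with line-width at most $k$. Huynh, Illingworth, Karol, Lehner, Liu, Pach and Wood~\cite{HIKLLPW} recently constructed a subgraph-universal graph for $\mathcal{L}_k$ with line-width $\mathcal{O}(k^2)$, and proved that for $k\geq2$ none lies in $\mathcal{L}_k$. Their work is the starting point of this paper.

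\subsection{Minor-Universality}

A graph is \defn{minor-universal} for a class if it has each member of the class as a minor. Diestel and K\"uhn~\cite{DK} constructed a planar graph that is minor-universal for the planar graphs, and asked which other minor-closed classes contain a minor-universal graph. Georgakopoulos~\cite{Geo} showed that $\Forb(K_5)$ and $\Forb(K_{3,3})$ do, as does the class of graphs whose components embed in a given closed orientable surface. His proofs glue together copies of the Diestel--K\"uhn graph, using exact descriptions of these classes. He posed the problem of whether $\Forb(F_1,\dots,F_m)$ contains a minor-universal graph for all finite connected graphs $F_1,\dots,F_m$. Our main result solves this problem.

\begin{thm}\label{main}
For every set $\FF$ of finite connected graphs, some graph in $\Forb(\FF)$ is minor-universal for $\Forb(\FF)$.
\end{thm}

In particular, for every $t$ there is a $K_t$-minor-free graph that has every $K_t$-minor-free graph as a minor. By the compactness theorem for line-width (see \cite[Theorem~3]{HIKLLPW}), $\mathcal{L}_k$ is defined by the excluded minors for finite graphs of path-width at most $k$, and these are connected. So the obstruction found in \cite{HIKLLPW} disappears under the minor relation.

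\begin{cor}
For every integer $k\geq0$, some graph with line-width $k$ is minor-universal for $\mathcal{L}_k$.
\end{cor}

Neither hypothesis of \cref{main} can be dropped. Georgakopoulos~\cite{Geo} showed that the conclusion fails if the excluded minor is $K_{\aleph_0}$ or a 1-way infinite path. Thomassen (see \cite{DK}) observed that it fails for the graphs embeddable in a closed surface other than the sphere, a class with disconnected excluded minors. The next result shows that with finite excluded minors, countably many graphs always suffice. It implies \cref{main} by taking the disjoint union.

\begin{thm}\label{general}
For every set $\FF$ of finite graphs, there is a countable set $\mathcal{U}\subseteq\Forb(\FF)$ such that every graph in $\Forb(\FF)$ is a minor of a graph in $\mathcal{U}$.
\end{thm}

We use no exact description of $\Forb(\FF)$. Instead, we show that every graph in the class is a minor of a finite graph with finitely many `chains' attached, where the links of each chain can be repeated and reordered without creating an excluded minor (\cref{key}). Iterating this inside the links proves \cref{general} in \cref{sec:universal}. The difficulty lies in the ends that cannot be approached through separators of bounded size. To handle them, we thicken a maximal part of the graph into a surface in which paths may be drawn freely (\cref{sec:torsos,sec:fat}). We then show that all the remaining structure is governed by bounded separators (\cref{sec:cover}).

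The main external tools are the structure theorem of Diestel and Thomas~\cite{DT}, the Unique Linkage Theorem~\cite{GM21}, and the linked tree-decompositions of Albrechtsen, Jacobs, Knappe and Pitz~\cite{AJKP}. Skipping a piece of a graph along disjoint paths is a standard idea in well-quasi-ordering; see~\cite{Thomas}.

\section{Folios and Rerouting}

This section introduces the finite invariant that we preserve. Fix an integer $\delta\geq1$ throughout. A \defn{rooted graph} is a graph with a finite list of distinct vertices, its \defn{roots}. In a model of one rooted graph in another, the branch set of the $i$-th root must contain the $i$-th root. Following \cite{GM13}, the \defn{folio} of a rooted graph $G$, denoted by $\fol(G)$, is the set of its rooted minors with at most $δ$ non-root vertices, up to isomorphism. There are finitely many folios with a given number of roots, and every rooted graph has a finite subgraph with the same folio.

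\begin{lem}\label{replace}
Let $J\cup K$ be a rooted graph, where $K$ is itself rooted at a set containing $V(J\cap K)$ and all roots of $J\cup K$ in $K$. If $K'$ is glued in place of $K$ and $\fol(K')\subseteq\fol(K)$, then $\fol(J\cup K')\subseteq\fol(J\cup K)$.
\end{lem}

\begin{proof}
Take a finite model of $H\in\fol(J\cup K')$. At most $\delta$ branch sets meet $K'$ but avoid its roots. Partition the intersection of each other branch set with $K'$ into connected sets containing one root of $K'$ each. Contracting all these sets gives $H'\in\fol(K')$ such that $H$ is a minor of $J\cup H'$, and $J\cup H'$ is a minor of $J\cup K$.
\end{proof}

In particular, the folio determines the folio with respect to any subset of the roots, and hence determines the unrooted minors with at most $\delta$ vertices.

A \defn{$k$-frame} is a subdivision of a graph with at most $k$ vertices and at most $k$ edges. The original vertices are its \defn{branch vertices} and the subdivided edges are its \defn{segments}. Two frames are \defn{equivalent} if they subdivide the same graph and have the same branch vertices. Every member of $\fol(G)$ is a minor of a $k$-frame in $G$ whose branch vertices include the roots, where $k$ depends only on $\delta$ and the number of roots.

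The Unique Linkage Theorem~\cite{GM21} says that if $k$ disjoint paths span a finite graph, and no other system of disjoint paths joins the same pairs of vertices, then the tree-width is bounded by a function of $k$. The following consequence is well known (see \cite{GST} for stronger forms). We sketch no more than we need, namely its short proof.

\begin{lem}\label{cross}
For every $k$ there exists $\ell$ with the following property. Let $M$ be a $k$-frame in a graph, and let $C_1,\dots,C_\ell$ be disjoint cycles avoiding its branch vertices. Then $M\cup C_1\cup\dots\cup C_\ell$ contains an equivalent frame in which there are no $\ell$ disjoint paths, each avoiding the branch vertices and meeting every $C_i$.
\end{lem}

\begin{proof}
Choose the equivalent frame with the fewest edges outside the cycles, and delete its branch vertices to obtain a system $L$ of at most $k$ disjoint paths. Suppose that $L$ has $\ell$ disjoint subpaths that each meet every $C_i$. In $L\cup C_1\cup\dots\cup C_\ell$, contract the edges of $L$ that lie on the cycles, and then absorb each vertex outside $L$ into $L$ by contracting edges of the cycles. Now $L$ is spanning. Any other system joining the same pairs misses an edge of $L$, and so lifts to a better frame. Hence the contracted graph has tree-width bounded in terms of $k$. But the cycles remain disjoint, and so do at least $\ell/2$ of the subpaths. The unions of one cycle and one subpath form a bramble of order at least $\ell/2$, which is impossible for large $\ell$.
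\end{proof}

The next lemma says that a disc in which we may draw freely need only be entered a bounded number of times.

\begin{lem}\label{contacts}
For every $x$ there exists $c(x)$ with the following property. Let $J$ be a graph with $x$ roots, and let $D$ be a finite graph drawn in a closed disc and meeting $J$ only in vertices on the boundary. Then every $H\in\fol(J\cup D)$ lies in $\fol(J\cup D')$ for some finite graph $D'$ that is drawn in the disc and meets $J$ in at most $c(x)$ of these vertices.
\end{lem}

\begin{proof}
By splitting boundary vertices, we may assume that each has at most one edge in $D$. Choose such a drawing $D$, and a $k$-frame $M\subseteq J\cup D$ having $H$ as a minor, with the fewest \defn{contacts}, that is, boundary vertices at which $M$ uses an edge of $D$. We may assume that there are at least three. Close to the boundary, draw $\ell$ concentric circles, each crossing the edge at each contact once and meeting $M$ nowhere else. Apply \cref{cross} to these circles; this creates no new contacts. Let $M$ now denote the resulting frame, and $D$ its part in the disc.

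A \defn{chord} is a component of $D$ with no branch vertex. It is a path between two contacts, and all but at most $3k$ contacts lie on chords. The chords cut the disc into regions, whose adjacency graph is a tree. It suffices to bound the degree and diameter of this tree.

No face of $D$ is incident with two chords of one segment, since an arc across the face would shortcut the segment and reduce the number of contacts. The components of $D$ other than chords cut each region into a number of faces bounded in terms of $k$. So the degree is bounded.

Fewer than $\ell$ chords reach the innermost circle. The remaining chords on a path of the tree form at most two nested sequences, in which each chord separates the previous one from the centre. Such a chord must reach a circle strictly further in than the previous one does. So the diameter is less than $3\ell$.
\end{proof}

If two finite graphs are drawn in one surface, then we can put them in general position and make each crossing a vertex. We call this \defn{superimposing} them. The result contains a subdivision of each, with the same vertices on the boundary.

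\section{Chains and Templates}

A \defn{link} is a rooted graph whose roots consist of $p$ \defn{persistent} roots, $q$ \defn{inputs}, $q$ \defn{outputs}, a list of \defn{left pegs} and a list of \defn{right pegs}. It must contain $q$ disjoint paths that join the $i$-th input to the $i$-th output for each $i$ and avoid the other roots. A \defn{block} is a finite graph drawn in a square, meeting the boundary only in vertices and avoiding the corners.

A \defn{chain} is formed from links $S_1,S_2,\dots$ with the same $p$ and $q$, and blocks $B_1,B_2,\dots$, as follows:
\begin{itemize}
\item the links share their persistent roots, and the outputs of $S_n$ are the inputs of $S_{n+1}$;
\item $B_n$ is drawn in $[0,1]\times[n-1,n]$, and its top vertices are the bottom vertices of $B_{n+1}$;
\item the vertices on the left and right sides of $B_n$ are, in order, the left and right pegs of~$S_n$.
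\end{itemize}
We call $[0,1]\times[0,\infty)$ the \defn{strip}, and the bottom vertices of $B_1$ the \defn{feet}. The roots of the chain are the persistent roots, the inputs of $S_1$ and the feet. Links may be infinite, and blocks may be empty.

The \defn{$c$-type} of a link is the set of triples $(i,j,\varphi)$, where $i+j\leq c$ and $\varphi$ is a folio obtained by keeping only $i$ left pegs and $j$ right pegs as roots, in their given order, together with the roots that are not pegs. For fixed $p$, $q$ and $c$ there are finitely many $c$-types, however many pegs there are.

For integers $p,q,b,c\geq0$ and a non-empty set $\Theta$ of $c$-types of links, we fix a \defn{standard chain} with $b$ feet as follows. There are countably many pairs $(L,B)$, where $L$ is a finite link with $c$-type in $\Theta$ and $B$ is a block whose sides fit the pegs of $L$. List them as $(L_1,B_1),(L_2,B_2),\dots$, each infinitely often. The $n$-th link is $L_n$. The $n$-th block has $b+n-1$ bottom vertices and $b+n$ top vertices. It consists of disjoint paths, called \defn{lanes}, from the $i$-th bottom vertex to the $i$-th top vertex for $i<b+n$, superimposed with a copy of $B_n$ that uses initial segments of the bottom and top vertices. (The copy is omitted if there are too few of these.) A chain with the same $p,q,b$ \defn{fits} this standard chain if all its links have $c$-type in $\Theta$. It is \defn{recurrent} if, in addition, each member of $\Theta$ is the $c$-type of infinitely many of its links.

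\begin{lem}\label{pump}
Let $\KK$ be a recurrent chain fitting a standard chain $\mathcal{S}$, where $c\geq c(x)$. Let $J$ be a graph with $x$ roots whose intersection with $\mathcal{S}$ is the root set of $\mathcal{S}$. Then each $H\in\fol(J\cup\mathcal{S})$ lies in $\fol(J\cup\KK')$, where $\KK'$ is obtained from $\KK$ by replacing its blocks by some finite graph drawn in the strip.
\end{lem}

\begin{proof}
A finite model of $H$ uses only the first $m$ links and blocks of $\mathcal{S}$, for some $m$. By \cref{contacts}, these blocks can be replaced by a drawing $D'$ that meets at most $c$ pegs. Choose $n_1<\dots<n_m$ such that the $n_i$-th link of $\KK$ has the same $c$-type as $L_i$. By \cref{replace}, we may substitute it for $L_i$, with suitable pegs in the roles of those met by $D'$. The paths in the skipped links of $\KK$ join the outputs of each chosen link to the inputs of the next, and the inputs of $\KK$ to those of the first. The chosen pegs occur in the original order along the sides of the strip, so $D'$ can be redrawn to meet them.
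\end{proof}

A \defn{template} is a rooted graph $T$ consisting of a finite graph, its \defn{core}, and finitely many standard chains, such that:
\begin{itemize}
\item the core contains the roots of $T$ and of the chains, and the chains are otherwise disjoint from each other and from the core; and
\item $T$ has the same folio as its core.
\end{itemize}
There are countably many templates. A \defn{realisation} of $T$ is obtained by replacing each standard chain by a chain that fits it. The following result is proved in \cref{sec:cover}.

\begin{prop}\label{key}
Let $G$ be a $K_\delta$-minor-free rooted graph, and let $G_0$ be a finite subgraph of $G$. Then there is a template $T$ with $\fol(T)=\fol(G)$ whose core contains $G_0$, such that $G$ has a rooted model in a realisation of $T$ with each vertex of $G_0$ in its own branch set.
\end{prop}

\section{Universal Construction: Proof of \texorpdfstring{\cref{general}}{Theorem 3}}\label{sec:universal}

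This section deduces \cref{general} from \cref{key}.

\begin{proof}[Proof of \cref{general}]
If $\FF=\emptyset$, then take $\mathcal{U}=\{K_{\aleph_0}\}$. Otherwise, by the Graph Minor Theorem~\cite{GM20}, we may assume that $\FF$ is finite. Let $\delta$ be the largest order of a graph in $\FF$. Then membership of $\Forb(\FF)$ depends only on the folio, and all members are $K_\delta$-minor-free.

Let $T$ be a template. In each of its standard chains, replace each link $L_n$ by a template with core $L_n$. Do this so that for each listed pair $(L,B)$ and each template $T'$ with core $L$, infinitely many positions of $(L,B)$ receive $T'$. Repeat this in all the new standard chains, and so on. We obtain an increasing sequence of countable graphs; let $U_T$ be its union. Each finite subgraph of $U_T$ lies in a graph obtained from $T$ by finitely many replacements. So $\fol(U_T)=\fol(T)$ by \cref{replace}. Let $\mathcal{U}$ consist of the graphs $U_T$, where $T\in\Forb(\FF)$ is a template without roots.

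Let $G\in\Forb(\FF)$ have vertices $v_1,v_2,\dots$. By \cref{key}, $G$ has a model in a realisation $G^0$ of a template $T\in\Forb(\FF)$. Call the links of $G^0$ \defn{pending}, and let $M_0$ be empty. Given $G^{n-1}$ and a model of $G$ in it, choose within this model a finite model $M_n\supseteq M_{n-1}$ of $G[\{v_1,\dots,v_n\}]$. Apply \cref{key} to each pending link $S$, with a finite subgraph containing $S\cap M_n$, the roots of $S$, and its paths from inputs to outputs. (Here $S$ is $K_\delta$-minor-free, since it has the type of a link in a $K_\delta$-minor-free template.) Replace $S$ by the resulting realisation, whose links become pending. This defines $G^n$. Composing models gives a model of $G$ in $G^n$ that contains $M_n$, and $M_n$ is never altered again.

Let $G^\infty$ be the union of all the cores and blocks that arise. The union of the $M_n$ is a model of $G$ in $G^\infty$. It remains to show that $G^\infty$ is a minor of $U_T$.

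Consider a chain of $G^0$. Its $i$-th link was assigned a template $T_i$, whose core is a finite link of the same type. In the corresponding standard chain, choose positions $n_1<n_2<\cdots$ such that position $n_i$ received $T_i$ and carries a copy of the $i$-th block. At these positions keep the core of $T_i$ and the subdivided copy of the block. At the other positions keep only the paths from inputs to outputs, and the lanes needed to join each chosen block to the previous one (or to the feet). Contracting these paths and lanes, and undoing the subdivisions, gives the required chain of cores and blocks. Now proceed in the same way inside each chosen copy of $T_i$, and so on. Altogether we select a subgraph of $U_T$ that contracts to $G^\infty$.
\end{proof}

\section{Nearly Planar Torsos}\label{sec:torsos}

From now on, $G$ is a fixed $K_\delta$-minor-free graph with a finite set $X$ of roots, and $c:=c(|X|)$. This section locates the planar parts of $G$.

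A tree-decomposition has \defn{finite adhesion} if its adhesion sets are finite, and their sizes have finite limit inferior along every ray of the tree. The \defn{torso} at a node is the subgraph induced by its bag, with the adhesion sets made into cliques. A graph $N$ is \defn{nearly planar} if it has a finite vertex set $Z$ with $N-Z=N_0\cup N_1$, where:
\begin{itemize}
\item $N_0$ is drawn in a closed disc, meeting the boundary circle exactly in $\Omega:=V(N_0)\cap V(N_1)$;
\item $N_1$ has a line-decomposition of finite width, indexed by a set of boundary points in their order along the circle, in which each $v\in\Omega$ indexes a bag containing $v$.
\end{itemize}
Subgraphs of nearly planar graphs are nearly planar.

\begin{thm}[\cite{DT}]\label{DT}
Every graph with no $K_{\aleph_0}$-minor has a tree-decomposition of finite adhesion whose torsos are nearly planar.
\end{thm}

We need a slight refinement. Let $s$ be a child of $t$ in a rooted decomposition $(V_t)$ of this kind, and let $Z_t$ be the set $Z$ for the torso at $t$. Write $A_s$ for the set of vertices that occur only at $s$ or its descendants, and let $\att(s):=(V_s\cap V_t)\setminus Z_t$.

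\begin{lem}\label{sites}
$G$ has a rooted tree-decomposition of finite adhesion with nearly planar torsos such that for each node $t$ and each child $s$ of $t$\textnormal{:}
\begin{enumerate}[\textnormal{(\alph*)},label=\textnormal{(\alph*)}]
\item $Z_t$ contains $X$ and the adhesion set between $t$ and its parent;
\item $A_s$ is connected, and every vertex of $\att(s)$ has a neighbour in $A_s$;
\item if $\att(s)\subseteq V(N_0)\setminus\Omega$, then $|\att(s)|\leq2$ or $\att(s)$ is a triangle with no vertex of $N_0$ in its interior;
\item no set of at most two vertices of $N_0$ separates another vertex from $\Omega$ in $N_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \cref{DT} to $G-X$. Working upwards from the root, replace the branch at each child $s$ by one copy for each component $A$ of $G[A_s]$, with its bags restricted to $A\cup N(A)$. The new torsos are subgraphs of the old ones. Add $X$ to all bags and enlarge the sets $Z_t$. Now (a) and (b) hold.

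We refine each node $t$ separately. Let $J:=N_0\cup N_1$. For $B\subseteq V(J)$, a \defn{$B$-flap} is a connected set $A\subseteq V(J)\setminus B$ such that $N_J(A)$ has size at most $2$ or is a triangle. Suppose that two $B$-flaps intersect or are adjacent, and neither contains the other. Then each contains a neighbour of the other. It follows that their union has at most two neighbours. (If $N_J(A)$ is a triangle meeting $A'$, then $N_J(A)\subseteq A'\cup N_J(A')$.) Also, the union of a nested family of $B$-flaps is a $B$-flap. So every $B$-flap lies in a maximal one, and the maximal ones are disjoint and non-adjacent.

The first new bag is $V(J)$ minus the maximal $V(N_1)$-flaps. For each such flap $A$, let $B_A$ be the union of $N_J(A)$ and a finite connected subset of $A$. Choose this subset to contain a neighbour of each vertex of $N_J(A)$, and the first vertex of $A$ in a fixed enumeration of $V(J)$. Create a child whose bag is $A\cup N_J(A)$ minus the maximal $B_A$-flaps in $A$, and recurse on those flaps. Every vertex is reached, so this is a tree-decomposition of $J$ with adhesion at most $3$. Add $Z_t$ to all its bags. For each old child $s$, the set $\att(s)$ is a clique of $J$; attach $s$ at the lowest new bag containing it. The result has finite adhesion. It satisfies (b), since each edge of $J$ outside $G$ comes from an old child adjacent to both its ends.

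The torso of the first bag is nearly planar, since its new edges arise by contracting flaps within $N_0$. For the bag created for $A$, let the finite set be $Z_t\cup B_A$. The rest of the torso is planar. Since $B_A$ is connected, we may draw it in a disc with the neighbours of $B_A$ on the boundary, and take $N_1$ edgeless. So (a) holds. Finally, a vertex inside a triangle of $J$ that avoids the boundary lies in a flap, as does a vertex violating (d). Such vertices were removed. Since every $K_4$ drawn in a disc has a vertex inside a triangle, (c) and (d) follow.
\end{proof}

Fix this decomposition and a node $t$. Let $S\subseteq V(N_0)\setminus\Omega$ be a singleton or a non-empty set of the form $\att(s)$. The \defn{cell} with \defn{attachments} $S$ consists of the graphs $G[A_s]$ with $\att(s)=S$ and their edges to $S\cup Z_t$. If $S=\{u\}$, then it also includes the edges from $u$ to $Z_t$. The \defn{rim} consists of $\Omega$ and its neighbours in $N_0$.

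Define a graph $\Gamma_t$ from $N_0$ as follows. Delete the edges not in $G$, except those with both ends in the rim. Then add a \defn{cell vertex} for each cell, adjacent to its attachments. \cref{sites} gives the following properties.
\begin{itemize}
\item $\Gamma_t$ can be drawn in the disc, and the graphs $\Gamma_t$ are pairwise disjoint.
\item Each edge of $G$ at a vertex of $N_0$ outside the rim lies in $\Gamma_t$ or in a cell. Each cell with at least two attachments can be contracted onto its cell vertex.
\item Each path in $G-Z_t$ between vertices of $V_t$ \defn{projects} to a walk in $\Gamma_t\cup N_1$.
\item The attachments of each cell are joined to $\Omega$ by disjoint paths in $\Gamma_t$ that avoid its cell vertex. (Apply Menger's theorem in $N_0$, using (d).)
\end{itemize}

\section{Fat Vertices}\label{sec:fat}

This section thickens as much of $G$ as possible, and shows that what remains is governed by small separators.

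Let $W$ be a set of non-rim vertices of the graphs $\Gamma_t$, called \defn{fat}. Replace each fat vertex other than a cell vertex by a locally finite plane tree, to which its edges are attached in their cyclic order, as in \cite{DK,Geo}. (To build the tree, attach the edges one at a time, keeping a spare leaf in every gap. We fix these trees independently of $W$.) Following the drawings, thicken the trees, the fat cell vertices and the edges between fat vertices into a surface. Remove a small open disc, called a \defn{socket}, around each fat cell vertex. Call the resulting surface $\Sigma$, its components \defn{sheets}, and the locally finite graph drawn in it $\widehat\Gamma$. Every compact part of $\Sigma$ embeds in the plane.

A \defn{leg} is an edge of some $\Gamma_t$ with exactly one fat end. A \defn{port} is a point at which an edge meets the boundary of $\Sigma$. So there is one port where each leg leaves $\Sigma$, and there are at most three ports on each socket. Define the \defn{outside graph} $O$ from $G$ as follows.
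\begin{itemize}
\item Each edge of $G$ that is a leg now ends at its port instead of its fat end.
\item Let $u$ be an attachment of a cell, where $u$ or the cell vertex is fat. Within the cell, replace $u$ by the port nearest to the cell vertex on the edge between them. If $u$ is not fat, then join $u$ to the other port on that edge.
\item Delete the fat vertices of $G$.
\end{itemize}
We continue to write $Z_t$ for the vertices of $O$ that stand for $Z_t$ at the node $t$. The graph $\widehat G:=O\cup\widehat\Gamma$ has $G$ as a rooted minor.

A \defn{rewiring} is a graph $O\cup D$, where $D$ is any finite graph drawn in $\Sigma$ and meeting the boundary only in ports. Its \defn{plane graph at $t$} is obtained from $\Gamma_t$ by replacing the part inside $\Sigma$ by the corresponding part of $D$. Say $W$ is \defn{harmless} if the folio of every rewiring is contained in $\fol(G)$. The empty set is harmless. Since folios are witnessed by finite subgraphs, the union of a nested family of harmless sets is harmless. By Zorn's Lemma there is a maximal harmless set $W$, which we fix from now on.

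The next lemma adapts the irrelevant vertex technique of Robertson and Seymour~\cite{GM13}. We use the usual terminology for walls, and regard each brick as a closed face in the sphere. We also use the standard fact that any finite graph drawn in a disc can be routed as a minor in a sufficiently large wall, respecting its drawing, with its boundary vertices at prescribed widely spaced places on the perimeter.

\begin{lem}\label{wall}
For each node $t$ there exists $r$ such that no rewiring has, in its plane graph at $t$, an $r$-wall in which every brick contains a non-fat vertex of $\Gamma_t$.
\end{lem}

\begin{proof}
Suppose that there is such a wall, with $r$ sufficiently large in terms of $\delta$ and $|Z_t|$. The boundary circle lies in one closed face of the wall, and the rim lies in the faces meeting that face. So by passing to a subwall, we may assume that the disc formed by the bricks avoids the rim.

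Root each cell at $Z_t$ and at its attachments in clockwise order. Any two rewirings of the interior of a cell can be superimposed, so there is a largest folio among them; call it the \defn{kind} of the cell. The number of kinds is bounded. Divide the wall into a large square array of subwalls, called \defn{boxes}. The \defn{middle} of a box is its central subwall of a third of the height. If some kind occurs inside the wall but not in the middle of some box, then replace the wall by that middle and start again. This happens a bounded number of times. So we may assume that every kind inside the wall occurs in the middle of every box, while the number and size of the boxes remain as large as we need.

Let $v$ be a non-fat vertex in the middle of the central box. We show that $W\cup\{v\}$ is harmless, contradicting the choice of $W$. The new part of the surface surrounds $v$ and the parts of its edges outside $\Sigma$, so it lies inside the central box. Let $H$ be in the folio of a rewiring for $W\cup\{v\}$. Superimpose on this rewiring the wall, and as much of $\widehat\Gamma$ as is needed below. Then $H$ is a minor of a $k$-frame $M$ whose branch vertices include the vertices of $Z_t$ in $M$ and their neighbours in $M$, where $k$ depends only on $\delta$ and $|Z_t|$.

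Call a cell \defn{special} if it has a branch vertex in its interior, or contains an edge of $M$ incident with a branch vertex. There are boundedly many special cells. After shortcutting, $M$ uses each other cell inside the wall for at most one path between two attachments. Contract these cells onto their cell vertices, and picture the special cells as vertices too. Then inside the wall, $M$ is drawn in the plane.

Let $\ell$ be given by \cref{cross}, and let $n:=10\ell^2$. Near the perimeter of the wall, choose concentric cycles $C_1,\dots,C_n$, numbered inwards, and a closed curve $\gamma$ just outside $C_1$ that crosses only edges. Choose them so that the annulus between $\gamma$ and $C_n$ contains no branch vertex or special cell. Reroute $M$ by applying \cref{cross} to $C_1,\dots,C_\ell$. From each point of $M\cap\gamma$, follow $M$ inwards until it returns to $\gamma$ or reaches $C_n$. The \defn{depth} of the point is the largest $i$ such that this path meets $C_i$. At most $2\ell$ points have depth at least $\ell$. So there exists $j\geq\ell$ with $j+2\ell<n$ such that no depth lies in $[j,j+2\ell]$. Call a point \defn{deep} if its depth exceeds $j$.

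Keep the part of $M$ outside $\gamma$, and the paths of the points that are not deep. What we keep lies strictly outside $C_j$. The remainder of $M$ is a subdivision of a plane graph $P$ of bounded size, which meets $\gamma$ in the deep points and has some special cells as vertices. We discard it and rebuild $P$ in three steps.

First, join the deep points by disjoint paths to widely spaced vertices of $C_n$. For this, use the paths of the deep points up to $C_{j+2\ell}$, the cycles $C_j,\dots,C_{j+2\ell}$, and disjoint paths of the wall from $C_j$ to the chosen vertices. A set with fewer vertices than there are deep points misses one member of each of these three families, so Menger's theorem gives the required paths. They avoid what we kept, and they preserve the cyclic order since they lie in an annulus.

Second, route $P$ in the wall inside $C_n$, avoiding the central box. Reserve a separate box for each special cell in $P$, so that the at most three paths for its attachments end on the perimeter of that box in the correct cyclic order.

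Third, choose a cell of the same kind in the middle of each reserved box. Its attachments have disjoint paths to $\Omega$, which cross the concentric cycles of the box. As in the first step, we can divert these paths onto disjoint radial paths of the box, using a few inner cycles. The outer cycles then provide whichever rotation is needed to reach the correct ends on the perimeter.

By \cref{replace}, after rewiring the interiors of the chosen cells, the resulting graph has $H$ as a minor. It avoids the central box, so it lies in a rewiring for $W$. Hence $H\in\fol(G)$, as required.
\end{proof}

Let $G^*$ be obtained from $O$ by making the ports of each sheet into a clique. For a sheet $\Phi$, define $G^*-\Phi$ in the same way, but without the clique for $\Phi$. The tree-decomposition of \cref{sites} induces one of $G^*$ with the same adhesion sizes. Its bag at $t$ consists of $Z_t$, the other non-fat vertices of $V_t$, and the ports of the sheets at $t$.

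Two legs of a sheet $\Phi$ are in the same \defn{hole} if no cycle of fat vertices in $\Phi$ separates their non-fat ends in the drawing. The legs of a hole have a natural cyclic order: for finitely many legs, it is their order around any tree of fat vertices that joins them.

\begin{lem}\label{depth}
For each node $t$ there exists $\theta$ such that every sheet $\Phi$ at $t$ has at most $\theta$ holes, and for every interval $I$ of a hole, at most $\theta$ vertices separate the ports of $I$ from the other ports of $\Phi$ in $G^*-\Phi$.
\end{lem}

\begin{proof}
Let $r$ be given by \cref{wall}. Suppose that $\Phi$ has many holes. Then some compact connected part of $\Phi$ is a sphere with discs removed, many of which contain a non-fat vertex. In such a surface we can draw an $r$-wall with one of these discs in each brick, a contradiction.

For the second statement, by Menger's theorem it suffices to bound the size of a finite set of disjoint paths in $(G^*-\Phi)-Z_t$ from ports of $I$ to other ports of $\Phi$. No such path ends on a socket. Call the legs at which the paths start \defn{red}, and those at which they end \defn{blue}. The paths project to walks in $\Gamma'\cup N_1$, where $\Gamma'$ is a finite subgraph of $\Gamma_t$ avoiding the fat vertices of $\Phi$. Since $I$ is an interval, $\Phi$ contains disjoint discs $\Delta_1$ and $\Delta_2$, with the red ports on the boundary of $\Delta_1$ and the blue ports of the same hole on the boundary of $\Delta_2$. (Thicken a tree joining these ports, and cut it in two.)

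Suppose that $\Gamma'$ has many paths from red legs to blue legs that are disjoint except at fat vertices. Inside each sheet that they visit, reconnect their points of entry to their points of exit by disjoint arcs. This gives many disjoint curves from $\Delta_1$ to $\Delta_2$, each through a non-fat vertex. If we collapse the curves and the gaps between them, then $\Delta_1$ and $\Delta_2$ become two hemispheres. An $r$-wall can be drawn on the sphere so that the equator crosses the boundary of every brick, with the number of crossings depending only on $r$. Realising the crossings by our curves contradicts \cref{wall}. So by Menger's theorem, a bounded set $S$ of non-fat vertices separates the red legs from the blue legs in $\Gamma'$.

Colour each component of $\Gamma'-S$ with the colour of its legs, if it has any. Suppose that both colours occur in $\Omega$. Then the legs concerned all lie in one hole. The colours cannot alternate at four points of the boundary circle, since this would give two disjoint crossing curves, through $\Delta_1$ and $\Delta_2$. Let $\alpha$ be the minimal arc containing the red vertices of $\Omega$ and no blue ones. The coloured vertices of $\Omega$ are all connected through $\Phi$, so each uncoloured component meets the circle within one gap between them. Hence no component meets $\Omega$ both inside and outside $\alpha$. Add to $S$ the two bags of $N_1$ at the ends of $\alpha$. (If at most one colour occurs in $\Omega$, then add nothing.)

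Now $S$ separates the red legs from the blue legs in $\Gamma'\cup N_1$. Replacing each cell vertex in $S$ by the at most three attachments of its cell gives a bounded set that meets all our paths.
\end{proof}

Let $\omega$ be an end of a graph. For a finite vertex set $S$, let $C(S,\omega)$ be the component containing $\omega$ after $S$ is deleted. Say $S$ \defn{cuts off} a set $U$ if $U\cap C(S,\omega)=\emptyset$. A finite set $U$ is \defn{tied} to $\omega$ if $|U\setminus C(S,\omega)|\leq|S|$ for every finite $S$. If a smallest set $S$ that cuts off $U$ has size $m$, then $U$ has a tied subset of size $m$. Indeed, Menger's theorem gives $m$ disjoint paths from $U$ to $S$, and extends them disjointly to the neighbourhood of $C(S',\omega)$ for each finite $S'\supseteq S$.

\begin{lem}\label{thin}
Let $\omega$ be an end of $G^*$ such that the ports of each sheet are cut off by some finite set. Then the sets tied to $\omega$ have bounded size.
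\end{lem}

\begin{proof}
Orient each edge of the decomposition tree towards $\omega$. If there is a directed ray, then every finite set is cut off by all sufficiently late adhesion sets on it, and we are done. So assume that all edges point towards a node $t$. Every finite set is cut off by a finite subset of the bag at $t$. So it suffices to bound the tied subsets of this bag.

We first show that the ports of each sheet $\Phi$ at $t$ are cut off by at most $\theta':=|Z_t|+\theta(2\theta+1)$ vertices. Otherwise, more than $\theta'$ of these ports form a set tied to $\omega$ in $G^*-\Phi$. At most $|Z_t|$ of them lie on sockets, since $Z_t$ cuts off all such ports. So $2\theta+2$ of them belong to one hole, and some interval contains exactly $\theta+1$ of these. Let $S$ be the separator from \cref{depth}. Then $C(S,\omega)$ contains ports both inside and outside the interval, a contradiction.

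Let $J$ be obtained from $\Gamma_t\cup N_1$ by contracting the fat vertices of each sheet into one vertex. We next show that $J$ has bounded tree-width. By compactness (see \cite{KT}) it suffices to consider a finite subgraph. Take its part in the disc, and add a cycle along the boundary through finitely many index points, including its vertices in $\Omega$, whose bags cover its part in $N_1$. If this planar graph had large tree-width, then it would contain a large wall~\cite{GM5}, and hence one avoiding the boundary. Contracted vertices are pairwise non-adjacent, so each brick has a non-fat vertex. Undoing the contractions would contradict \cref{wall}. So the planar graph has bounded tree-width. In a tree-decomposition of it, replace each index point by its bag in $N_1$. This gives a tree-decomposition of the finite subgraph of bounded width.

Now let $U$ be a tied subset of the bag at $t$ that avoids $Z_t$. Map $U$ to $J$, sending each port to the vertex for its sheet. There is a bounded set $S_0\subseteq V(J)$ such that each component of $J-S_0$ receives at most half of $U$. Form $S$ from $S_0\cup Z_t$ by replacing each cell vertex by the attachments of its cell, and each contracted vertex by at most $\theta'$ vertices that cut off its ports. Paths in $C(S,\omega)$ between vertices of $U$ project to walks in $J-S_0$. So $|U|-|S|\leq|U|/2$, which bounds $|U|$.
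\end{proof}

\section{Covering by Chains: Proof of \texorpdfstring{\cref{key}}{Proposition 8}}\label{sec:cover}

This section cuts $\widehat G$ into a finite graph and finitely many parts that lie in recurrent chains.

An \defn{element} is an edge of $O$, a sheet (whose vertices are its ports), or a vertex of $O$ that lies in no edge or sheet. For a set $Y$ of elements, let $\partial Y$ be the set of vertices that lie in an element of $Y$, and also in $X$ or in an element outside $Y$. Let $\kappa(Y):=|\partial Y|$, and call $Y$ a \defn{piece} if $\kappa(Y)$ is finite. We have the usual inequalities
\begin{equation}\label{sub}
\kappa(Y\cap Y')+\kappa(Y\cup Y')\leq\kappa(Y)+\kappa(Y'),\quad
\kappa(Y\setminus Y')+\kappa(Y'\setminus Y)\leq\kappa(Y)+\kappa(Y').
\end{equation}
Also, if $Y_n$ converges pointwise to $Y$, then $\kappa(Y)\leq\liminf\kappa(Y_n)$.

A \defn{portion} of $\widehat G$ consists of a subgraph of $O$ and a subsurface of $\Sigma$, with the part of $\widehat\Gamma$ drawn in it. Edges are subdivided where they leave the subsurface. A portion is rooted at a finite set containing all vertices that it shares with $X$ or with the rest of $\widehat G$. It is \defn{good} if it is a rooted minor of a recurrent chain such that:
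\begin{itemize}
\item the links consist of parts of the subgraph of $O$ and of graphs drawn in the subsurface, without crossings; and
\item the strip is embedded in the subsurface, meeting the links only in their pegs and the rest of $\widehat G$ only in the feet (or there are no pegs or feet, and the blocks are empty).
\end{itemize}
A piece is \defn{tame} if the corresponding portion is the union of a finite graph and finitely many good portions, with no overlaps except at roots and along frontiers. A finite disjoint union of tame pieces is tame. Our goal is to show that the set of all elements is tame.

We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that disjoint paths between two vertex sets use clique edges, where each clique consists of ports of a connected subsurface and these subsurfaces are disjoint. Then there are equally many disjoint paths between the two sets that use arcs in the subsurfaces instead.
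\end{itemize}
Indeed, we may assume that each path uses at most one edge of each clique. The ports of entry and exit lie on the boundary of a disc in the subsurface, so they can be matched to each other by disjoint arcs. Superimposing such arcs on $\widehat\Gamma$ keeps $\widehat\Gamma$ as a minor.

\subsection{Atoms}

We apply the following theorem to $G^*$. It is stated in \cite{AJKP} for all graphs with a tree-decomposition into finite bags, and these include the countable graphs. For an edge $e$ of a rooted decomposition tree, let $V_e$ be its adhesion set and let $A_e$ be the set of vertices that occur only above $e$.

\begin{thm}[{\cite[Theorem~1]{AJKP}}]\label{linked}
Every countable graph has a rooted tree-decomposition with finite bags such that each $A_e$ is non-empty and connected with neighbourhood $V_e$, and for all edges $e<f$ there are $\min\{|V_g|:e\leq g\leq f\}$ disjoint paths from $V_e$ to $V_f$.
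\end{thm}

Let $K_e$ be the piece consisting of the elements that meet $A_e$. There are two evident sources of good portions.

First, consider a ray of the tree along which $|V_e|$ has finite limit inferior $m$. Choose edges $e_1<e_2<\cdots$ on it with $|V_{e_i}|=m$, such that $A_{e_1}$ avoids $X$ and no later adhesion set on the ray is smaller. We may assume that each $V_{e_i}\cap V_{e_{i+1}}$ is the set of vertices that lie in all the sets $V_{e_j}$. By \cref{linked} and $(*)$, the pieces $K_{e_i}\setminus K_{e_{i+1}}$, with some arcs superimposed, are the links of a chain without pegs. There are finitely many $c$-types, so some tail of this chain is recurrent. Hence $K_{e_i}$, rooted at $V_{e_i}$, is good for some $i$. Select one such piece for each such ray.

Second, group the edges $f$ directly above a node according to $V_f$. There are finitely many groups. In an infinite group, the pieces $K_f$ with $A_f\cap X=\emptyset$ are the links of a chain in which all roots are persistent. So the union of all but finitely many of them is good. Select one such union for each infinite group.

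Any two selected pieces are nested or disjoint, and each lies in only finitely many others. The maximal ones are called \defn{atoms}. A set of elements is \defn{respectful} if each atom is contained in it or disjoint from it.

\begin{lem}\label{atoms}
Every piece $Y$ can be made respectful without increasing $\kappa(Y)$, by adding or removing the atoms that it splits.
\end{lem}

\begin{proof}
By taking a limit, it suffices to treat one atom $A$. In both constructions, $A$ contains a piece $K_f$ such that $A_f$ avoids $\partial Y$, and $\partial A$ is joined to $V_f$ by $\kappa(A)$ disjoint paths. So $\kappa(Y')\geq\kappa(A)$ whenever $K_f\subseteq Y'\subseteq A$. Since $A_f$ is connected, $K_f$ lies in $A\cap Y$ or in $A\setminus Y$. By \eqref{sub}, $\kappa(Y\cup A)\leq\kappa(Y)$ in the first case, and $\kappa(Y\setminus A)\leq\kappa(Y)$ in the second.
\end{proof}

\subsection{Sheets}

The next lemma deals with one sheet. Cutting along minimum separators between intervals of a boundary is an idea from \cite{GM9}.

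\begin{lem}\label{sheet}
Let $K$ be a respectful piece, and let $\Phi\in K$ be a sheet that lies in no atom. Then there is a respectful piece $K'\subseteq K\setminus\{\Phi\}$ such that $K\setminus K'$ is tame.
\end{lem}

\begin{proof}
Regard each socket of $\Phi$ as a vertex of $\widehat\Gamma$. Let $Q_0\subseteq Q_1\subseteq\cdots$ be finite connected graphs that exhaust the part of $\widehat\Gamma$ in $\Phi$. By \cref{depth}, we may assume that $Q_0$ reaches a port of each hole, and contains cycles separating any two holes. Let $\Phi_n$ be a thin closed neighbourhood of $Q_n$ in $\Phi$, contained in the relative interior of $\Phi_{n+1}$. The \defn{regions of level $n$} are the finitely many components of $\Phi\setminus\Phi_n$.

\begin{claim}\label{regions}
The frontier of each region is a single arc or circle, which crosses $\widehat\Gamma$ finitely often. If it is a circle, then the region contains no port of a leg. Otherwise, the ports of legs in the region form an interval of one hole.
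\end{claim}

\begin{proof}
For each hole $h$, add a vertex $z_h$ adjacent to its ports in their cyclic order. This preserves planarity. The regions of level $n$ correspond to the faces of the graph formed by $Q_n$ and the vertices $z_h$. A frontier follows the boundary walk of its face, and is broken only at visits to these vertices. No face is incident with two of them, by the choice of $Q_0$. No boundary walk visits $z_h$ twice, since $Q_n$ is connected. The claim follows.
\end{proof}

For the rest of the proof, replace the element $\Phi$ by one element $\{u\}$ for each of its ports $u$. This does not affect \cref{atoms}. For a set $\Pi$ of these ports, let $\lambda(\Pi)$ be the minimum of $\kappa(Y)$ over the sets $Y\subseteq K$ that contain $\{u\}$ exactly when $u\in\Pi$. By \eqref{sub}, $\lambda$ is submodular.

Call $\Pi$ \defn{simple} if it consists of an interval of a hole (possibly empty) and all the ports on some set of sockets. By \cref{depth}, $\lambda(\Pi)\leq\theta+|Z_t|+\kappa(K)$ for every simple $\Pi$, where $t$ is the node of $\Phi$. By \cref{atoms}, the minimum is attained by a respectful set. By \eqref{sub} and taking limits, the intersection $Y(\Pi)$ of all respectful minimisers is a minimiser. By \eqref{sub} again, nested sets $\Pi$ give nested sets $Y(\Pi)$, and disjoint sets give disjoint sets.

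The set $\Pi$ of ports in a region $R$ is simple by \cref{regions}. The \defn{portion of $R$} consists of $R$ and the elements of $Y(\Pi)$. Its roots are $\partial Y(\Pi)$ and the points where $\widehat\Gamma$ crosses the frontier.

\begin{claim}\label{branch}
If $R_0\supseteq R_1\supseteq\cdots$, where $R_n$ is a region of level $n$, then the portion of some $R_n$ is good.
\end{claim}

\begin{proof}
Let $\Pi_n$ be the set of ports in $R_n$, let $Y_n:=Y(\Pi_n)$, and let $\tau_n$ be the frontier of $R_n$. No port, and no point of $\widehat\Gamma$, lies in every $R_n$. Let $Y_\infty:=\bigcap_nY_n$. Then $\partial Y_\infty$ is finite and is contained in $\partial Y_n$ for large $n$, so $\partial(Y_n\setminus Y_\infty)\subseteq\partial Y_n$. By the minimality of $Y_n$, we have $Y_\infty=\emptyset$.

Draw a simple curve $\sigma$ in $\Phi$ that starts on $\tau_0$ and crosses each later $\tau_n$ once, crossing $\widehat\Gamma$ finitely often in between. Suppose first that the frontiers are arcs. Their ends all lie in one hole, so $\sigma$ cuts $R_n\setminus R_{n+1}$ into a connected left part and a connected right part. Let $\Pi_i^-$ and $\Pi_i^+$ be the sets of ports of $R_i$ to the left and right of $\sigma$. Otherwise, we may assume that all the frontiers are circles. Then $R_n\setminus R_{n+1}$ remains connected when cut along $\sigma$, and we let $\Pi_i^-:=\Pi_i$ and $\Pi_i^+:=\emptyset$. In both cases $\Pi_i^-\cup\Pi_j^+$ is simple, so
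\[a(i,j):=\lambda(\Pi_i^-\cup\Pi_j^+)\]
is bounded. By Ramsey's theorem, after passing to a subsequence and renumbering, $a(i,j)$ takes a constant value $m$ for $i=j$, a constant value $\alpha$ for $i<j$, and a constant value $\beta$ for $i>j$. Submodularity gives
\[a(1,2)+a(2,1)\geq a(1,1)+a(2,2)\quad\text{and}\quad a(1,3)+a(2,2)\geq a(1,2)+a(2,3).\]
So $\alpha+\beta\geq2m$ and $\alpha\leq m$. By symmetry $\beta\leq m$. Hence $\alpha=\beta=m$. Since $Y_\infty=\emptyset$, we may also assume that each $\partial Y_n\cap\partial Y_{n+1}$ is the set of vertices that lie in all the sets $\partial Y_i$.

Consider the graph formed by the elements of $Y_n\setminus Y_{n+1}$, with each sheet as a clique. Add a clique on $\Pi_n^-\setminus\Pi_{n+1}^-$ and a clique on $\Pi_n^+\setminus\Pi_{n+1}^+$. We show that this graph has $m$ disjoint paths from $\partial Y_n$ to $\partial Y_{n+1}$. Otherwise, let $S$ be a separator with $|S|<m$. Add to $Y_{n+1}$ the elements with a vertex reachable from $\partial Y_{n+1}$ avoiding $S$, treating the ports of each added clique as one element. We obtain a set $Y$ with $\partial Y\subseteq S$ whose ports are $\Pi_i^-\cup\Pi_j^+$ for some $i,j\in\{n,n+1\}$. This contradicts $a(i,j)=m$.

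Now take a thin neighbourhood of $\sigma\cup\tau_0\cup\tau_1\cup\cdots$ in the closure of $R_0$, after removing a short arc that avoids $\widehat\Gamma$ and $\sigma$ from each circular frontier. This neighbourhood is a copy of the strip, with its bottom along $\tau_0$. Subdivide the edges of $\widehat\Gamma$ where they cross its sides; the new vertices are the pegs. The parts of edges inside the strip form the blocks. The $n$-th link consists of the elements of $Y_n\setminus Y_{n+1}$ and the part of $\widehat\Gamma$ in $R_n\setminus R_{n+1}$ outside the strip. It has finitely many pegs, and on each side of the strip they precede those of the next link. By $(*)$, we can superimpose arcs in its left and right parts so that it contains the $m$ disjoint paths found above. The trivial paths are the persistent roots, and we number the inputs and outputs along the others.

This defines a chain that has the portion of $R_0$ as a rooted minor. Some tail of it is recurrent, and that tail shows that the portion of some $R_n$ is good.
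\end{proof}

By \cref{branch} and K\H{o}nig's Lemma, there are finitely many disjoint regions with good portions that cover $\Phi\setminus\Phi_n$ for some $n$. Their sets $Y(\Pi)$ are disjoint, and the part of $\widehat\Gamma$ in $\Phi$ outside these regions is finite. Let $K'$ be obtained from $K$ by removing $\Phi$ and these sets $Y(\Pi)$. Then $K'$ is respectful, it has finite boundary, and $K\setminus K'$ is tame.
\end{proof}

\subsection{Completing the Proof}

\begin{lem}\label{tame}
The set of all elements is tame.
\end{lem}

\begin{proof}
Suppose not, and enumerate the sheets. We construct a ray $e_1<e_2<\cdots$ in the tree of \cref{linked}, and respectful pieces $K^0\supseteq K^1\supseteq\cdots$ that are not tame, such that for $n\geq1$ the piece $K^n$ lies in $K_{e_n}$ and does not contain the $n$-th sheet. Let $K^0$ be the set of all elements.

Suppose that $K^n$ is given, and consider the top node of $e_n$ (the root if $n=0$). Since $K^n$ is respectful and not tame, it does not lie in an atom. So it is a finite disjoint union of respectful pieces of three sorts: single elements within the bag of this node, atoms formed from groups at this node, and sets $K^n\cap K_f$ with $f$ directly above this node. Atoms are good, and single elements are tame (by \cref{sheet} in the case of a sheet). So some $K^n\cap K_f$ is not tame. Let $e_{n+1}:=f$. If $K^n\cap K_f$ contains the $(n+1)$-th sheet, then remove the atom containing that sheet, or apply \cref{sheet} if there is no such atom. This gives $K^{n+1}$.

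No $K_{e_n}$ lies in an atom, so $|V_{e_n}|\to\infty$. Let $\omega$ be the end of $G^*$ that lies in every $A_{e_n}$. By \cref{linked}, each $V_{e_n}$ that is no larger than any later one is tied to $\omega$. So by \cref{thin}, there is a sheet $\Phi$ whose ports are not cut off by any finite set. Thus $\Phi\in K_{e_n}$ for all $n$. Choose $m$ with $\Phi\notin K^m$, and then $n\geq m$ such that $A_{e_n}$ avoids $\partial K^m$. Since $A_{e_n}$ is connected, $K_{e_n}$ is contained in $K^m$ or disjoint from it. It contains $\Phi$, so it is disjoint from $K^m$. Hence $K^n$ is empty and therefore tame, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{key}]
Enlarge $G_0$ so that it contains the roots and has the same folio as $G$. Apply the results of \cref{sec:torsos,sec:fat,sec:cover} to $G':=G-E(G_0)$, rooted at $X:=V(G_0)$. By \cref{tame}, $G'$ is a rooted minor of $J\cup\KK_1\cup\dots\cup\KK_m$, where $\KK_1,\dots,\KK_m$ are the recurrent chains of finitely many good portions, and $J$ is a finite graph containing $X$ and their roots. Let $T'$ be obtained by replacing each $\KK_i$ by its standard chain.

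Let $H\in\fol(T')$. Apply \cref{pump} to each standard chain in turn. Then $H$ is a minor of $J\cup\KK_1'\cup\dots\cup\KK_m'$, where $\KK_i'$ differs from $\KK_i$ only inside its strip. By the definition of a good portion, every finite subgraph of this graph lies in a rewiring. Since $W$ is harmless, $H\in\fol(G')$.

Let $T:=T'\cup G_0$, with the roots of $G$ and with core $J\cup G_0$. By \cref{replace},
\[\fol(T)\subseteq\fol(G)=\fol(G_0)\subseteq\fol(J\cup G_0)\subseteq\fol(T).\]
So $T$ is a template with the same folio as $G$, and $G$ has the required model in its realisation $G_0\cup J\cup\KK_1\cup\dots\cup\KK_m$.
\end{proof}

\end{document}
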